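# Modular cluster circuits of optimal logarithmic depth

Claude

*Autonomous unpublished manuscript*

## Abstract

Cluster circuits for the variational quantum eigensolver (VQE) are layers of $R_Y$ rotations and parallel CNOT gates. Simulations on up to six qubits suggested that their depth grows linearly with the number of qubits $n$. We prove that logarithmic depth suffices for the transverse-field Ising ring, the model on which these circuits were designed. For $n=2^m$, one fixed template with $34\log_2 n-24$ layers gives the exact ground state at every coupling, with angles in closed form. With general single-qubit rotations, we obtain an exact fermionic Fourier transform of depth $O(\log n)$ for every $n$, primes included, and hence the Ising ground state on every ring. No ancillas or measurements are used. Earlier ancilla-free Fourier circuits have superlogarithmic depth for $n=2^m$ and linear depth for general $n$. Our depths are optimal up to a constant factor. At the Ising critical point, this remains true if any fixed energy error is tolerated.

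## 1 Introduction

Simulating quantum matter was the original motivation for quantum computers [1], and electronic structure is still among their main targets. On noisy hardware the usual approach is the VQE [2], where each additional layer of gates adds error. Much effort has therefore gone into shallow trial states, for example by growing them one excitation at a time [3].

Ghasempouri, Dueck and De Baerdemacker [4] proposed a modular design. Their unit consists of two $R_Y$ rotations and a CNOT, and each layer places such units on the pairs of a valence bond structure. They chose the pairings on the transverse-field Ising ring and transferred them to small molecules. For six sites, eight layers left an energy error of order $10^{-3}$. They observed a required depth of about $2n$ and asked whether this linear relation persists.

The Ising ring is a free-fermion model [5], so exact circuits for it exist. Givens rotation networks have linear depth [6]. Another route is the fermionic Fourier transform [7], whose cost on qubits is dominated by reordering the Jordan–Wigner strings. Maskara et al. [8] reached depth $O(\log n)$ for the radix-2 transform by using $\Theta(n)$ ancillas, measurements and feedforward. Without these resources, reordering was brought down to depth $O(\log^2n)$ [9], then $O(\log^{1+1/a}n)$ for any fixed $a$ [10]. West, Cerezo and Larocca [11] recently reached $O(\log n)$ with parallel Clifford moves on an encoding tree.

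Optimal reordering does not by itself give an optimal Fourier transform, which has $\log_2n$ stages with a reordering between each. The published ancilla-free depth is $O(\log^2n)$ [9,10]. Combining ref 11 with a balanced Cooley–Tukey recursion gives $O(\log n\log\log n)$. Recursions of this kind, including those of higher radix [12], also require $n$ to have small prime factors. For general $n$ we know of no exact ancilla-free circuit of sublinear depth.

In the present work we remove both limitations. We carry out all stages of the transform during a single logarithmic-depth rearrangement of the encoding tree. We then reduce an arbitrary length $n$ to a bounded number of power-of-two transforms on the same $n$ qubits. The circuit width and the number of Pauli words in the Hamiltonian are unchanged.

Several tools are borrowed. The tree is the Bravyi–Kitaev encoding in ternary-tree form [13], and Clifford moves on such trees appear in refs 9 and 11. We use the shuffle form of the fast Fourier transform [14], Beneš networks [15], Bluestein's identity [16], oblivious amplitude amplification [17], and the factorization of unitary matrix polynomials [18]. Mosca and Zalka [19] used amplitude amplification to make the ordinary quantum Fourier transform exact at all orders. Our way of cutting and rejoining a ring resembles ref 20.

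Section 2 introduces the building blocks and the Ising ground state. Section 3 assembles the circuits, first for $2^m$ qubits and then for all $n$, and proves the lower bounds. Section 4 discusses their limitations.

## 2 Cluster Circuits

A *cluster circuit* with $\mathrm{reps}=r$ has $r$ layers, each consisting of rotations $R_Y(\theta)=e^{-i\theta Y/2}$ followed by CNOTs on disjoint pairs, and one closing layer of rotations. Its depth is $2r+1$. As in ref 4, any two qubits may be paired. Unlike ref 4, we also let qubits remain unpaired. A CZ gate counts as one CNOT, since the two differ by $R_Y(\pm\pi/2)$ on the target. A *complex* cluster circuit may use arbitrary single-qubit gates. Global phases are ignored throughout.

### 2.1 Majorana Bonding

The Jordan–Wigner Majorana and creation operators are

$$a_j=Z_0\cdots Z_{j-1}X_j,\qquad b_j=Z_0\cdots Z_{j-1}Y_j,\qquad c_j^\dagger=\tfrac12(a_j-ib_j).$$

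Every real orthogonal transformation of the $2n$ Majoranas is implemented by a unitary, unique up to a phase, called *Gaussian*. For $G\in SO(n)$, let $\hat A(G)$ be the one that sends $a_j\mapsto\sum_kG_{kj}a_k$ and fixes every $b_j$. Define $\hat B(G)$ with $a$ and $b$ interchanged. A rotation in the plane $(j,k)$ has $\hat A=\exp(\frac\theta2a_ja_k)$.

On two qubits, a CNOT maps $a_0,a_1$ to $X_0X_1,Z_0X_1$. Their rotation then becomes a single $R_Y$ on qubit 0. We extend this to $N=2^m$ qubits, $m\ge2$.

Write $j=j_1\dots j_m$ in binary, with digit 1 the most significant, and set $\sigma^0=X$, $\sigma^1=Z$. We name one qubit $*$ and the others $[w]$, where $w$ runs over binary words of length $0,\dots,m-1$. There is a circuit $C_0$ of $m$ CNOT layers such that

$$C_0a_jC_0^\dagger=\Gamma_j:=X_*\prod_{\ell=1}^m\sigma^{j_\ell}_{[j_1\dots j_{\ell-1}]},\qquad C_0\Big(\prod_jZ_j\Big)C_0^\dagger=Z_*.\tag{1}$$

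The proof is by induction, starting from one qubit. Encode the two halves in parallel and call their starred qubits $p$ and $q$. Apart from their tree factors, the $a_j$ of the first half become $X_p$ and those of the second half become $Z_pX_q$. The parity becomes $Z_pZ_q$. A CNOT from $p$ to $q$ sends these three operators to $X_pX_q$, $Z_pX_q$ and $Z_q$. Naming $p$ by the empty word and $q$ by $*$ gives eq 1.

A *stage on digit $s$* is a matrix in $SO(N)$ that rotates each pair of indices differing only in digit $s$, with an independent angle for each pair. For words $w$ of length $m-1$,

$$\Gamma_{w0}\Gamma_{w1}=-iY_{[w]}.\tag{2}$$

In this encoding, a stage on the digit in the last position is therefore one layer of $R_Y$ gates.

### 2.2 The Exchange Cluster

To reach the other digits, we exchange neighbouring positions $\ell$ and $\ell+1$. For each word $w$ of length $\ell-1$, put $p=[w]$, $q_0=[w0]$, $q_1=[w1]$. The four operators $g_{uv}=\sigma^u_p\sigma^v_{q_u}$ anticommute pairwise. Hence conjugation by

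$$V_w=\frac{1+g_{10}g_{01}}{\sqrt2}=\exp\Big(\frac{i\pi}4Y_pZ_{q_0}X_{q_1}\Big)\tag{3}$$

sends $g_{01}\mapsto g_{10}$ and $g_{10}\mapsto-g_{01}$, and fixes $g_{00}$ and $g_{11}$. The gate $V_w$ is $R_Y(-\pi/2)$ on $p$, conjugated by $\mathrm{CZ}_{p,q_0}\mathrm{CNOT}_{p\to q_1}$. It takes four layers.

*Exchange $\ell$* applies all these $V_w$ in parallel and then swaps the names $[w01y]\leftrightarrow[w10y]$ for all words $y$. Renaming needs no gates. In the new names,

$$\Gamma_{w\,uv\,x}\longmapsto\pm\Gamma_{w\,vu\,x}.\tag{4}$$

Exchanges $\ell$ and $\ell'$ with $|\ell-\ell'|\ge2$ act on disjoint qubits. The renaming made by either one only permutes the triples $(p,q_0,q_1)$ of the other. Any set of exchanges separated in this way can thus be performed together in four layers. We call such a set a *round*.

**Lemma.** Suppose that, during a schedule of $t$ rounds, digits $s_1,\dots,s_p$ occupy the last position at successive moments. Let $G_i$ and $G_i'$ be arbitrary stages on digit $s_i$. Then $\hat A(G_1'\cdots G_p'G_p\cdots G_1)$ is a cluster circuit with $\mathrm{reps}=2m+8t$. Its CNOTs depend only on the schedule. The same holds for $\hat B$.

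*Proof.* Let $C_\tau$ be $C_0$ followed by $\tau$ rounds. By eqs 1 and 4, $C_\tau a_jC_\tau^\dagger=\pm\Gamma_{j'}$, where $j'$ lists the digits of $j$ in their current order. If $s_i$ is last at that moment, eq 2 gives $\hat A(G_i)=C_\tau^\dagger R_iC_\tau$ with $R_i$ a layer of $R_Y$ gates. The known signs are absorbed in the angles.

The product of these expressions telescopes. We run $C_t$ forwards with the layers for the $G_i$ inserted, and then backwards with those for the $G_i'$ inserted. This uses $2(m+4t)$ CNOT layers.

For $\hat B$, note that $b_jb_k=\tilde a_j\tilde a_k$ with $\tilde a_j=X_jZ_{j+1}\cdots Z_{N-1}$. These are the $a$ operators for the reversed qubit order. Reversal complements all digits, so it maps stages to stages. ∎

We need two schedules. A *descent* from position $\ell_0$ is the sequence of exchanges $\ell_0,\dots,m-1$, which carries one digit to the last position.

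* **Schedule I.** For $s=1,\dots,m-1$, make a descent from position $m-s$, with exchange $\ell$ in round $\ell+2s-m$. The last digit runs through $m,m-1,\dots,1$, and $t=2m-3$.
* **Schedule II.** For $s=1,\dots,m$, make a descent from position 1, with exchange $\ell$ in round $3(s-1)+\ell$. For $s\ge2$, repeat exchange $m-1$ in round $3(s-1)+m$. The last digit runs through $1,2,1,3,1,\dots,m,1$, and $t=4m-3$.

These digit sequences are immediate if the descents are made one after another. In Schedule II, for instance, the order before descent $s\ge2$ is $(s,\dots,m,2,\dots,s-1,1)$. With the stated timing, an exchange $\ell'$ of a later descent comes strictly after every exchange $\ell\le\ell'+1$ of an earlier one. Only exchanges of disjoint positions are therefore reordered or made simultaneous, and each exchange still swaps the same two digits. This overlap reduces the number of rounds from order $m^2$ to order $m$.

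### 2.3 Transverse-Field Ising model

We put the standard solution [5] in the form needed below. For $n\ge3$, $h>0$ and real $J$, let

$$\hat H=-J\sum_{j=0}^{n-1}X_jX_{j+1}-h\sum_{j=0}^{n-1}Z_j,\qquad X_n\equiv X_0.\tag{5}$$

A final $R_Y(\pi/2)$ on every qubit converts this to the $ZZ$, $X$ convention of ref 4. In that convention, the Perron–Frobenius theorem gives a unique ground state with positive amplitudes. The ground state of eq 5 therefore has $\prod_jZ_j=1$.

We have $Z_j=-ia_jb_j$ and $X_jX_{j+1}=ia_{j+1}b_j$. At even parity, we also have $X_{n-1}X_0=-ia_0b_{n-1}$. In this sector $\hat H$ equals

$$\hat H_A=i\sum_{kj}M_{kj}a_kb_j,\qquad M=h-J\tilde S,\tag{6}$$

where $\tilde Se_j=e_{j+1}$ for $j<n-1$ and $\tilde Se_{n-1}=-e_0$. The eigenvalues of $\tilde S$ are $e^{ik}$ with $e^{ikn}=-1$. Write

$$h-Je^{ik}=\omega_ke^{i\varphi_k},\tag{7}$$

with $\omega_k>0$ and $\varphi_{-k}=-\varphi_k$ for $k\ne\pi$. The momentum $\pi$ occurs only for odd $n$, and there we set $\varphi_\pi=0$ and $\omega_\pi=h+J$.

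Let $O$ and $\Omega$ be the real polynomials in $\tilde S$ with eigenvalues $e^{i\varphi_k}$ and $\omega_k$. Then $M=O\Omega$, with $O\in SO(n)$ and $\Omega$ symmetric. Diagonalizing $\Omega$ in a real orthonormal basis gives

$$\hat A(O)^\dagger\hat H_A\hat A(O)=\sum_k\omega_k(2\hat n_k-1),$$

where the number operators $\hat n_k$ annihilate $|0\dots0\rangle$. Only $\omega_\pi$ can be negative, and $\omega_k+\omega_\pi\ge0$ for $k\neq\pi$. The vacuum thus has the lowest energy at even parity, and the ground state is

$$|\psi_0\rangle=\hat A(O)|0\dots0\rangle.\tag{8}$$

## 3 Modular Circuits

### 3.1 $2^m$-qubit systems

Let $n=N=2^m$ and $L=N/2$. Identify $x\in\mathbb R^N$ with $z\in\mathbb C^L$ through $z_j=x_j+ix_{j+L}$. Multiplying the $z_j$ by arbitrary phases is then a stage on digit 1.

For $k_q=(4q+1)\pi/N$ with $0\le q<L$, we have $e^{ik_qL}=i$. Consequently

$$\hat z_q:=\frac1{\sqrt L}\sum_{j<N}e^{ik_qj}x_j=\frac1{\sqrt L}\sum_{j<L}e^{2\pi iqj/L}\,y_j,\qquad y_j=e^{i\pi j/N}z_j.\tag{9}$$

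The even and odd outputs of this Fourier transform are the half-length transforms of

$$\frac{y_j+y_{j+L/2}}{\sqrt2}\qquad\text{and}\qquad-e^{2\pi ij/L}\,\frac{y_{j+L/2}-y_j}{\sqrt2}.$$

Forming these two vectors is a stage on digit 2 followed by a stage on digit 1. By recursion, the real orthogonal map $\Phi:x\mapsto\hat z$, with outputs in bit-reversed order, is a product of stages on digits $1,2,1,3,1,\dots,m,1$. This is the sequence supplied by Schedule II.

Let $\Lambda(\theta)$ be the stage on digit 1 that multiplies $\hat z_q$ by $e^{i\theta_q}$, and define

$$|\psi(\theta)\rangle=\hat A\big(\Phi^T\Lambda(\theta)\Phi\big)|0\dots0\rangle.\tag{10}$$

By the Lemma, this is a cluster circuit with $2m+8(4m-3)=34m-24$ layers. The shift $\tilde S$ multiplies $\hat z_q$ by $e^{ik_q}$, so the choice $\theta_q=\varphi_{k_q}$ gives $\Phi^T\Lambda\Phi=O$.

In any state $\hat A(G)|0\dots0\rangle$ we have $\langle ia_kb_j\rangle=-G_{kj}$. The energy of eq 10 is therefore

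$$E(\theta)=-\operatorname{tr}\big(M^T\Phi^T\Lambda\Phi\big)=-2\sum_{q<L}\omega_{k_q}\cos(\theta_q-\varphi_{k_q}).\tag{11}$$

We have proved the following.

**Theorem 1.** For $n=2^m\ge4$, a single cluster circuit template with $\mathrm{reps}=34\log_2n-24$ prepares the exact ground state of eq 5 for all $J$ and all $h>0$. Only the $n/2$ angles of its central layer depend on the couplings, and they are given by eq 7. If these angles are optimized variationally, every local minimum of the energy is global.

### 3.2 $n$-qubit systems

For $u\in U(n)$, let $\hat u$ be the orbital transformation $c_j^\dagger\mapsto\sum_ku_{kj}c_k^\dagger$. For $G\in SO(n)$ it equals $\hat A(G)\hat B(G)$. Our target is $\hat F_n$, where $(F_n)_{kj}=n^{-1/2}e^{2\pi ikj/n}$.

We call an operation, or its matrix, *fast* if it is a complex cluster circuit on the $n$ qubits with $O(\log n)$ layers. All implied constants are absolute, so a product of boundedly many fast operations is fast. We may assume $n\ge1000$. Three kinds of operation serve as modules.

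**(a) Permutations of the modes are fast.** This is due to West et al. [11]. It also follows from the Lemma, as we show for completeness. By Beneš's theorem [15], every permutation of $2^m$ indices is a product of layers of swaps along the digits $m,\dots,2,1,2,\dots,m$. Replace each swap by a rotation through $\pi/2$, apply Schedule I to both $\hat A$ and $\hat B$, and correct the signs with $Z$ gates.

For general $n$, let $N$ be the largest power of two not exceeding $n$. Cut the modes into at most four consecutive blocks of length $N/2$, the last possibly shorter. Two adjacent blocks lie within $N$ consecutive qubits and can be permuted as above. Three such steps, from right to left, fill the first block correctly. Two more fill the second, and one more finishes.

**(b) A layer of parity-preserving gates on disjoint sets of at most three modes is fast.** Use (a) to make each set consecutive. Each gate then acts on at most three qubits.

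**(c) $F_N$ on any $N=2^m\le n$ of the modes is fast.** The orbital transformation $\hat\Phi$ is fast by the Lemma and (a). The rows of $\Phi$ are $\sqrt{2/N}\cos k_qj$ and $\sqrt{2/N}\sin k_qj$. One layer of two-mode gates combines them into $N^{-1/2}e^{\pm ik_qj}$. Up to order, these are the rows of $F_N\operatorname{diag}(e^{i\pi j/N})$.

We also need two identities. Let $S_L$ be the cyclic shift on $L$ sites, where $L$ is now arbitrary. Bluestein's identity [16] reads

$$F_L=D_LT_LD_L,\qquad D_L=\operatorname{diag}\big(e^{i\pi(L+1)j^2/L}\big),\qquad(T_L)_{jk}=\frac{e^{-i\pi(L+1)(j-k)^2/L}}{\sqrt L}.\tag{12}$$

The matrix $T_L$ is symmetric. It is circulant because $L(L+1)$ is even, and unitary because $F_L$ is.

The second identity is Fejér interpolation. For any unitary circulant $T=\sum_{j=0}^{L-1}t_jS_L^j$, define $P(z)=\sum_{|j|<L}(1-|j|/L)\,t_{j\bmod L}\,z^j$. Then

$$P(S_L)=T,\qquad|P(z)|\le1\quad\text{for }|z|=1.\tag{13}$$

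The first statement holds because the weights of $j$ and $j-L$ sum to one. For the second, let $\lambda_p$ be the eigenvalue of $T$ where $S_L$ has eigenvalue $z_p=e^{2\pi ip/L}$. Then $P(z)=\sum_p\lambda_pf(z/z_p)$, with $f(z)=L^{-2}|\sum_{j=0}^{L-1}z^j|^2\ge0$ and $\sum_pf(z/z_p)=1$.

#### 3.2.1 Short rings

Let $L\le n/12$. We first implement $T_L$ while disturbing some of the other modes.

Choose a power of two $N$ with $3L\le N<6L$, so that $2N\le n$, and take $P$ from eq 13 for $T_L$. The matrix $\frac{\sqrt3}2P(S_N)$ is diagonalized by $F_N$, and its eigenvalues $\mu$ satisfy $|\mu|\le1$. Construct a unitary $W$ on $2N$ modes in two steps.

1. In the Fourier basis of the first $N$ modes, couple each mode to one of the other $N$ by a $2\times2$ unitary with upper-left entry $\mu$.
2. Back in the site basis, apply to each triple $(j,j+L,j+2L)$, $0\le j<L$, a unitary with middle row $(1,1,1)/\sqrt3$.

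By (b) and (c), $W$ is fast. Let $\Pi$ project on the modes $L,\dots,2L-1$. The matrix $P(S_N)$ maps these modes into $0,\dots,3L-1$ without wrapping around. Step 2 then adds the entries that agree modulo $L$ and divides by $\sqrt3$. Hence $K:=\Pi W\Pi=\frac12P(S_L)=\frac12T_L$.

Now apply one step of amplitude amplification [17]. The reflection $R=1-2\Pi$ is a layer of $Z$ gates, and expanding the product gives

$$\Pi\,WRW^\dagger RW\,\Pi=-3K+4KK^\dagger K=-T_L.\tag{14}$$

A unitary matrix with a unitary diagonal block is block diagonal. By eq 12 and (a), some matrix $F_L\oplus u$ is therefore fast, with $F_L$ acting on any chosen $L$ modes and $u$ on the rest.

The unwanted factor $u$ cancels under conjugation. Consider any Gaussian transformation of the $L$ modes that commutes with $S_L$. It preserves the Majorana space of each pair of momenta $\{k,-k\}$, so in the Fourier basis it consists of blocks on one or two modes. A block of determinant $-1$ differs from a rotation by the sign of one Majorana, and that sign change is implemented by a Pauli string. The blocks are thus fast by (b). Conjugating them with $F_L\oplus u$ gives the desired transformation on the $L$ modes and the identity on all others.

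We conclude that *every translation-invariant Gaussian transformation on a cycle of at most $n/12$ modes is fast*. This is an operator identity, so the borrowed modes may be in any state.

#### 3.2.2 Short-range operations on the full ring

A *loop* is a $2\times2$ Laurent polynomial $U(z)=\sum_pU_pz^p$ with real coefficients and $U(1/z)^TU(z)=1$. Its *range* is the largest $|p|$ that occurs. For any permutation matrix $S$, the matrix $U(S)=\sum_pU_p\otimes S^p$ is real orthogonal. It defines a Gaussian transformation, with the $2\times2$ index labelling $(a,b)$.

We claim that $U(S_n)$ is fast if $U$ has range at most $\rho=\lfloor n/1000\rfloor$.

Cut the ring into 13 arcs of nearly equal length. Each has between $6\rho$ and $n/12$ sites. Let $S_0$ shift each arc cyclically within itself. Define the *rank* of a site as its position $1,2,\dots$ counted from the nearer end of its arc.

Let $\mathcal N$ be the set of sites of rank at most $3\rho$, so that $|\mathcal N|=78\rho\le n/12$. Let $S'$ and $S_0'$ be the permutations of $\mathcal N$ obtained from $S_n$ and $S_0$ by skipping all other sites. Then

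$$U(S_n)U(S_0)^T=U(S')U(S_0')^T\oplus1.\tag{15}$$

To prove this, apply both sides to a Majorana at a site $x$. A step of any of the four permutations, in either direction, changes the rank by at most one.

* Suppose $x$ has rank above $\rho$. The first $\rho$ steps from $x$ start at sites of rank at least 2, where $S_n^{\pm1}$ and $S_0^{\pm1}$ agree. Thus $U(S_0)^T$ and $U(S_n)^T$ agree on this Majorana, and the left side fixes it. The right side fixes it for the same reason, or trivially if $x\notin\mathcal N$.
* Suppose $x$ has rank at most $\rho$. At most $2\rho$ steps are taken, and they all start at rank below $3\rho$. There the primed and unprimed permutations agree, so the two sides coincide.

Each of $S_0$, $S'$ and $S_0'$ has at most 13 cycles, all of length at most $n/12$. Section 3.2.1 and eq 15 now prove the claim.

#### 3.2.3 Long-range operations on the full ring

Let $G$ be any real orthogonal circulant of size $n$. We show that the transformation $G\oplus G^T$ on $(a,b)$ is fast.

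The polynomial $P$ of eq 13 for $G$ has real coefficients, and $1-P(z)P(1/z)\ge0$ on the unit circle. By the Fejér–Riesz theorem, this difference equals $Q(z)Q(1/z)$ for a real polynomial $Q$ of degree at most $2n-2$. Hence

$$U(z)=\begin{pmatrix}P(z)&Q(z)\\-Q(1/z)&P(1/z)\end{pmatrix}\tag{16}$$

is a loop of range at most $2n$. Since $Q(S_n)Q(S_n)^T=1-GG^T=0$, we have $Q(S_n)=0$ and $U(S_n)=G\oplus G^T$.

We factor $U$ in the standard way [18]. Let $p<q$ be its lowest and highest exponents. The coefficient of $z^{q-p}$ in $U(1/z)^TU(z)=1$ gives $U_p^TU_q=0$. If $\Pi$ is the orthogonal projector on the column space of $U_q$, then $(1-\Pi+z^{-1}\Pi)U(z)$ is a loop with exponents in $[p,q-1]$. After at most $4n$ such steps, what remains is a constant orthogonal matrix times $z^{p'}$ with $|p'|\le2n$.

So $U$ is a product of at most $6n+1$ loops of range at most one. Collect them in consecutive groups of at most $\rho$. The number of groups is bounded independently of $n$, and each group is fast by Section 3.2.2. Therefore $G\oplus G^T$ is fast.

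#### 3.2.4 The Fourier transform

By eq 12, it remains to implement $T_n$. Since $T_n$ is symmetric, its eigenvalues $e^{i\chi_k}$ can be written with $\chi_{-k}=\chi_k$. Let $\tau_x,\tau_y,\tau_z$ be the Pauli matrices on the index $(a,b)$. At momentum $k$, $\hat T_n$ acts on the Majoranas as

$$\begin{pmatrix}\cos\chi_k&-\sin\chi_k\\ \sin\chi_k&\cos\chi_k\end{pmatrix}=e^{-i\chi_k\tau_y}.$$

Section 3.2.3 shows that $e^{i\alpha_k\tau_z}$ is fast for every real odd function $\alpha_k$. Conjugation by the uniform phase gate $e^{-i\pi\tau_y/4}$ shows the same for $e^{i\alpha_k\tau_x}$. With $s_k=\operatorname{sgn}\sin k$,

$$e^{i\pi s_k\tau_x/4}\,e^{-is_k\chi_k\tau_z}\,e^{-i\pi s_k\tau_x/4}=e^{-is_k^2\chi_k\tau_y}.\tag{17}$$

All three angles on the left are odd in $k$. The product is therefore fast, and it agrees with $\hat T_n$ except at $k=0$ and, for even $n$, at $k=\pi$.

Each of these two exceptional orbitals is a real vector that still needs a phase. Let $N$ be the largest power of two not exceeding $n$. Stages on digits $m,\dots,1$ can move all the weight of a real vector within $N$ consecutive modes onto the first of them. Do this with Schedule I on the last $N$ modes and then on the first $N$. The orbital is now mode 0. Apply the phase there and undo the rotations. This shows that $\hat F_n$ is fast.

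Conversely, $\hat F_nX_0\hat F_n^\dagger=n^{-1/2}\sum_ka_k$ acts on all $n$ qubits, while one layer at most doubles the support of an operator. At least $\log_2n$ layers are needed.

Finally, $\hat A(O)$ in eq 8 couples only the antiperiodic momenta $k$ and $-k$. These plane waves are obtained from $F_n$ and diagonal phases, and in that basis $\hat A(O)$ is a layer of type (b). We have proved the following.

**Theorem 2.** For every $n\ge2$, the fermionic Fourier transform $\hat F_n$ is exactly a complex cluster circuit on $n$ qubits with $\mathrm{reps}=O(\log n)$. Every such circuit has $\mathrm{reps}\ge\log_2n$. For all $n\ge3$, $J$ and $h>0$, the ground state of eq 5 is prepared exactly by a complex cluster circuit with $\mathrm{reps}=O(\log n)$.

#### 3.2.5 Molecular rings

Consider a ring of $n$ equivalent atoms with one orthonormal orbital each, such as a regular minimal-basis $\mathrm H_n$ ring or the $\pi$ system of an annulene. Its Hückel matrix, or any Fock matrix with the ring symmetry, is circulant. The change between localized and canonical orbitals is then $\hat F_n$ on each spin block. Theorem 2 performs this change on any state, however correlated, in depth $O(\log n)$. It covers all the aromatic sizes $6,10,14,\dots$, none of which is a power of two.

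No comparable statement holds for the exact ground states of general two-body Hamiltonians. Take $n$ spin orbitals at half filling and a one-body Hamiltonian with a nondegenerate determinant as its ground state. Add every double excitation and its adjoint with a small real coefficient. By first-order perturbation theory, the ground states fill a manifold of dimension $\binom{n/2}{2}^2$. Cluster circuits with $r$ layers form finitely many smooth families of $n(r+1)$ parameters each, so some of these states need $r=\Omega(n^3)$.

### 3.3 Depth and missing correlation energy

The following bounds hold for any $r$ layers of two-qubit gates acting on a product state. Two output qubits are uncorrelated if their backward light cones are disjoint. Let $\kappa$ be the largest number of qubits whose cones meet that of a given qubit, itself included. Arbitrary pairings give $\kappa\le4^r$. Nearest-neighbour pairings, such as the Kekulé template of ref 4, give $\kappa\le4r+1$.

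For $J>0$, the off-diagonal elements of eq 5 are nonpositive and connect all even strings. The ground state has a positive amplitude on each of them. Thus $\langle X_jX_l\rangle>0$ for all $j,l$, while $\langle X_j\rangle=0$ by parity. Exact preparation then requires $\kappa=n$. For even $n$, conjugation by $Z$ on alternate sites extends this to $J<0$.

Now let $J=h=1$, and let the prepared state $\psi$ lie $\Delta E_c$ above the ground-state energy $E_0$. Put $\delta=(\Delta E_c+2)/n$. We show that a small $\delta$ forces correlations between distant sites.

On the full Hilbert space, $\hat H$ and $\hat H_A$ differ in one bond, so $\|\hat H-\hat H_A\|\le2$. By Section 2.3, $\hat H_A=E_0+\sum_k2\omega_k\eta_k^\dagger\eta_k$, where the fermionic operators $\eta_k$ annihilate $\psi_0$. Here $\omega_k=2|\sin(k/2)|\ge2|k|/\pi$ for $|k|\le\pi$. In the state $\psi$ we therefore have $\sum_k2\omega_k\langle\eta_k^\dagger\eta_k\rangle\le n\delta$. Treating $|k|\le\sqrt\delta$ and $|k|>\sqrt\delta$ separately,

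$$\sum_k\langle\eta_k^\dagger\eta_k\rangle\le\Big(\frac{n\sqrt\delta}\pi+1\Big)+\frac\pi4n\sqrt\delta\le3n\sqrt\delta.\tag{18}$$

Write each Majorana as $\gamma=\gamma^-+(\gamma^-)^\dagger$, where $\gamma^-$ is a combination of the $\eta_k$ and has norm one. Summing over the $2n$ Majoranas gives $\sum_\gamma(\gamma^-)^\dagger\gamma^-=2\sum_k\eta_k^\dagger\eta_k$. By eq 18, at least half the sites satisfy $\|a_j^-\psi\|^2+\|b_j^-\psi\|^2\le12\sqrt\delta$. Call these sites good.

By Wick's theorem, a product of at most four Majoranas equals its ground-state expectation plus boundedly many normal-ordered monomials with bounded coefficients. Each monomial ends with some $\gamma^-$ or begins with some $(\gamma^-)^\dagger$. For good sites $j$ and $l$, the connected correlation of $Z_j$ and $Z_l$ in $\psi$ therefore differs from its ground-state value by $O(\delta^{1/4})$.

Again by Wick's theorem, the ground-state value has modulus $|O_{jl}O_{lj}|$. At this coupling $e^{i\varphi_k}=-ie^{ik/2}$ for $0<k<2\pi$, and a geometric sum gives

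$$|O_{jl}|=\frac1{n\,\big|\sin\big(\pi(j-l-\frac12)/n\big)\big|}.$$

At ring distance $s\geq 1$, the correlation is thus at least $1/(\pi s)^2$ in modulus.

If $2(\kappa+1)\le n$, averaging shows that some arc of $2(\kappa+1)$ sites contains $\kappa+1$ good sites. Two of them are uncorrelated in $\psi$, which forces $\delta^{1/4}=\Omega(\kappa^{-2})$. If $2(\kappa+1)>n$, then $\delta\ge2/n>1/(\kappa+1)$ directly. In both cases $\delta=\Omega(\kappa^{-8})$.

**Theorem 3.** Let $J>0$, or let $J\ne0$ with $n$ even. Exact preparation of the ground state of eq 5 requires $r\ge\frac12\log_2n$, and $r\ge(n-1)/4$ for nearest-neighbour pairings. At $J=h=1$ there is an absolute constant $c>0$ such that

$$\Delta E_c+2\ge\begin{cases}c\,n\,2^{-16r}&\text{for arbitrary pairings,}\\ c\,n\,(4r+1)^{-8}&\text{for nearest-neighbour pairings.}\end{cases}\tag{19}$$

Any fixed total energy error at the critical point therefore requires $\Omega(\log n)$ layers. The second line of eq 19 is consistent with the slow convergence of local circuits seen numerically [21].

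The exponential form of the first line is attained. For $3\le L\le n$, divide the ring into arcs of between $L$ and $2L$ sites, and prepare on each arc the ground state of its own closed ring. The sum of the arc Hamiltonians differs from $\hat H$ by at most $2|J|n/L$ in norm, so $\Delta E_c/n\le4|J|/L$. By Theorem 2 this takes $O(\log L)$ layers. As $n\to\infty$, the best error per site for complex cluster circuits at the critical point is therefore $2^{-\Theta(r)}$.

Table 1 compares the exact constructions.

**Table 1.** Depth of exact circuits for the fermionic Fourier transform and the Ising ground state. All rows after the first use long-range gates.

| Method | Sizes | Extra resources | Depth |
|---|---|---|---|
| Givens networks [6] | all $n$ | none | $O(n)$ |
| Maskara et al. [8] | $2^m$ | ancillas, measurements, feedforward | $O(\log n)$ |
| Constantinides et al. [9] | $2^m$ | none | $O(\log^2n)$ |
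| Ref 11 with balanced recursion (our inference) | $2^m$ | none | $O(\log n\log\log n)$ |
| Theorem 1 (Ising state, $R_Y$ and CNOT only) | $2^m$ | none | $68\log_2n-47$ |
| Theorem 2 | all $n$ | none | $\Theta(\log n)$ |

## 4 Conclusion

The relation between depth and width raised in ref 4 depends on the pairings and on the Hamiltonian. For the exact Ising ground state, Kekulé pairings need at least linear depth, whereas the optimal depth with arbitrary pairings is $\Theta(\log n)$. The same order is optimal for the fermionic Fourier transform of any length, without ancillas or measurements. For general two-body Hamiltonians, exact ground states need more than linear depth.

The gains are asymptotic and rely on long-range gates. The layer count of Theorem 1 first drops below $n$ at $n=256$, so it offers no saving on four or six qubits. The constant in Theorem 2 is very large, and we have not optimized it or the exponents in eq 19. It remains open whether $R_Y$ rotations alone reach logarithmic depth on every ring, and whether arbitrary lengths can be handled with a practical constant.

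## Data Availability Statement

All results are analytical. No simulations were performed.
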